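\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\Prob{\mathbb{P}}
\def\VC{\mathrm{VC}}
\def\rk{\mathrm{rk}}
\def\e{\epsilon}

\begin{document}
\title[Sets of integers of bounded $\VC_k$-dimension]{On long progressions in sets of integers of bounded $\VC_k$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheats and Terry showed that a subset of $\F_p^n$ of bounded $\VC_2$-dimension is within $\delta$ of a union of atoms of a quadratic factor whose complexity is triple exponential in a power of $\delta^{-1}$. We prove a structure theorem in the integers, for $\VC_k$-dimension of every order $k$, in which the dependence on $\delta^{-1}$ is polylogarithmic. If $A\subseteq \Z$ has bounded $\VC_k$-dimension, then up to $\delta N$ elements, $A\cap[N]$ is a union of arithmetic progressions of length at least $N^{1/\log^{C}(1/\delta)}$, where $C$ depends only on $k$.

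We also obtain an Erd\H{o}s--Hajnal type strengthening of van der Waerden's theorem: almost every element of $[N]$ lies in a progression of length $\exp((\log N)^{c})$ which is contained in $A$ or disjoint from $A$. For every $k\geq 2$ this is best possible apart from the value of $c$. Further, every two-coloring of $[N]$ with no monochromatic progression of such a length contains every colored pattern of subset sums of bounded size.

The main tool is a comparison theorem, which converts an inequality between two nonnegative functions, averaged over configurations of subset sums, into an inequality on a single long progression. The constant lost in the comparison does not depend on how sparse the configurations are. The proof combines the method of Kelley and Meka with the inverse theorem of Leng, Sah, and Sawhney.
\end{abstract}

\maketitle

\section{Introduction}

Regularity lemmas in additive combinatorics come with very poor bounds, and much recent work asks which combinatorial hypotheses on a set remove this defect. We first recall what is known about higher order hypotheses of this kind, and then turn to the related problem of finding large homogeneous sets.

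\subsection{Tame arithmetic regularity}
Alon, Fox, and Zhao \cite{AFZ} showed that a subset of $\F_p^n$ of bounded VC-dimension is within $\delta$ of a union of cosets of a subspace of codimension $O(\log(1/\delta))$. Versions for other groups, in which Bohr sets replace subspaces, were proved by Sisask \cite{Sisask} and by Conant, Pillay, and Terry \cite{CPT}. Bounded VC-dimension thus forces linear structure, and does so efficiently.

Sets with polynomial structure, such as $\{n:\{\sqrt2\,n^k\}<1/2\}$, are governed instead by $\VC_k$-dimension (Definition \ref{def:vck}). In hypergraphs, the corresponding regularity theory was developed by Chernikov and Towsner \cite{CT}, and improved bounds for $k=2$ were obtained by Gishboliner, Shapira, and Wigderson \cite{GSW}. In groups, Terry and Wolf \cite{TW1,TW2} proved that a subset of $\F_p^n$ of bounded $\VC_2$-dimension is within $\delta$ of a union of atoms of a high rank quadratic factor. Their factor has $O(\log(1/\delta))$ quadratic forms and a tower type number of linear forms. Sheats and Terry \cite{ST} reduced the latter to a triple exponential for linear rank functions, by way of a ``cylinder'' regularity lemma in which different parts come from different factors.

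These arithmetic results concern order two and the finite field model. We ask whether bounded $\VC_k$-dimension forces efficient structure in the integers, and in every order. Inverse theorems for the Gowers norms are now available with quasipolynomial bounds \cite{LSS1,Mil}, and in some cases polynomial ones \cite{GP}. However, an energy increment argument applies an inverse theorem a number of times which is at least polynomial in $\delta^{-1}$. A different method is needed to reach complexity polylogarithmic in $\delta^{-1}$.

\subsection{Homogeneous sets}
A good test of the efficiency of a structure theorem is whether it produces large homogeneous sets. Erd\H{o}s and Hajnal \cite{EH} proved that an $N$-vertex graph with a forbidden induced subgraph has a clique or independent set of size $\exp(c\sqrt{\log N})$, far larger than in a random graph. For graphs of bounded VC-dimension, Nguyen, Scott, and Seymour \cite{NSS} obtained size $N^c$, using an efficient regularity lemma.

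Call an arithmetic progression \emph{homogeneous} for $A\subseteq\Z$ if it is contained in $A$ or disjoint from $A$. For a random set, the longest homogeneous progression in $[N]$ has length $O(\log N)$. If $A$ has VC-dimension at most $d$, Haussler's packing lemma \cite{Haussler} gives some $q\leq\sqrt N$ with $1_A(n)=1_A(n+q)$ for all but $O_d(N^{1-1/2d})$ elements $n\in[N]$, and hence homogeneous progressions of length $N^{\Omega(1/d)}$. This argument rests on $A$ having almost periods, and these need not exist once $k\geq2$. We are not aware of any earlier result on long homogeneous progressions in that case.

\subsection{Main results}
Our structure theorem is the following. The quantity $\log^C(1/\delta)$ plays the role of the complexity of a factor, in the same way that a Bohr set of rank $r$ contains progressions of length about $N^{1/r}$.

\begin{theorem}\label{thm:main}
For all $k\geq1$ there is $C=C(k)$ so that the following holds for all $d\geq0$, all sufficiently small $\delta>0$ (in terms of $k$ and $d$), and all $N\geq\exp(\log^C(1/\delta))$.

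For all $A\subseteq\Z$ with $\VC_k$-dimension at most $d$, there is a family $\mathcal{P}$ of arithmetic progressions in $[N]$ such that
\begin{enumerate}
\item every $P\in\mathcal{P}$ satisfies $|P|\geq N^{1/\log^C(1/\delta)}$ and $|P\setminus A|\leq\delta|P|$, and
\item the union $Y$ of the progressions in $\mathcal{P}$ satisfies $|(A\cap[N])\,\Delta\, Y|\leq\delta N$.
\end{enumerate}
\end{theorem}

A subset of $\Z/N\Z$ lifts to a subset of $\Z$ with the same $\VC_k$-dimension, so Theorem \ref{thm:main} applies to cyclic groups as well. The dependence on $\delta$ is good enough that one can take $\delta$ smaller than the reciprocal of the length of the progressions sought. This leads to exact homogeneity.

\begin{theorem}\label{thm:hom}
For all $k\geq1$ there is $c=c(k)>0$ so that the following holds for all $d\geq0$ and all sufficiently large $N$. If $A\subseteq\Z$ has $\VC_k$-dimension at most $d$, then all but at most $\exp(-(\log N)^c)N$ elements of $[N]$ lie in a progression $P\subseteq[N]$ which is homogeneous for $A$ and has length at least $\exp((\log N)^c)$.
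\end{theorem}

In particular, such a set contains a progression of length $\exp((\log N)^c)$ as soon as its density in $[N]$ exceeds $\exp(-(\log N)^c)$. For $k=1$ we saw that the length can be taken to be a power of $N$. This fails for every $k\geq2$, so the bound in Theorem \ref{thm:hom} has the correct shape.

\begin{theorem}\label{thm:lower}
There are absolute constants $d$ and $C$ so that for all sufficiently large $N$, there is a set $A\subseteq\Z$ with $\VC_k$-dimension at most $d$ for all $k\geq2$, for which every homogeneous progression in $[N]$ has length at most $\exp(C\sqrt{\log N\log\log N})$.
\end{theorem}

Our method is not restricted to shattering. It shows that sets which meet all long progressions contain every pattern of subset sums.

\begin{theorem}\label{thm:patterns}
For all $r\geq1$ there is $c=c(r)>0$ so that the following holds for all $s\geq r$ and all sufficiently large $N$. For each $I\subseteq[s]$ with $1\leq|I|\leq r$, let $A_I\subseteq[N]$ be a set meeting every progression in $[N]$ of length $\lceil\exp((\log N)^c)\rceil$. Then there are distinct $x_1,\ldots,x_s\in[N]$ such that $\sum_{i\in I}x_i\in A_I$ for all such $I$.
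\end{theorem}

Taking each $A_I$ to be $A$ or its complement gives an Erd\H{o}s--Hajnal theorem for the integers: a two-coloring of $[N]$ which omits one colored pattern of subset sums has a monochromatic progression of length $\exp((\log N)^c)$. It also shows that a bound of the kind proved by Erd\H{o}s and Hajnal for graphs holds for sum hypergraphs of every uniformity. For general hypergraphs of uniformity at least $4$, no such bound holds \cite{CFS}.

\begin{corollary}\label{cor:hyper}
For all $r\geq2$ there is $c=c(r)>0$ so that the following holds for every $r$-uniform hypergraph $H$ and all sufficiently large $N$. Let $A\subseteq\Z$, and consider the hypergraph on $[N]$ whose edges are the $r$-sets with sum in $A$. If it has no induced copy of $H$, then it has a clique or independent set of size at least $\exp((\log N)^c)$.
\end{corollary}

Theorems \ref{thm:main}, \ref{thm:hom}, and \ref{thm:patterns} follow from a comparison theorem, Theorem \ref{thm:comparison}. Let $a,b$ be functions with values in $[0,1]$. Suppose that $4^{-k}a-b$, evaluated at $x_0+\cdots+x_k$, has average at least $2^{-L}$ after we impose arbitrary constraints on the proper subsums. The theorem produces a progression of length $N^{1/L^{O_k(1)}}$ on which $a-b$ has positive average. It is essential that the factor $4^{-k}$ does not depend on $L$. The argument runs as follows.

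\vspace{2mm}
\noindent{\bf Step 1:} Treat a sum of two variables. If $a/4-b$ has positive average over $X+Y$, where $X$ and $Y$ are dense, then $a-b$ has positive average over a smoothed translate of a Bohr set.

\vspace{2mm}
\noindent{\bf Step 2:} Apply Step 1 to the last two variables, with the others fixed. The resulting Bohr set varies with the fixed variables. Use the inverse theorem to show that, for many values of these variables in a suitable grid, all the Bohr sets can be replaced by one progression.

\vspace{2mm}
\noindent{\bf Step 3:} Restrict to this grid and this progression. The problem has the same form as before, with one variable fewer, so $k$ such steps prove the comparison theorem.

\vspace{2mm}
\noindent{\bf Step 4:} Start from a box all of whose entries lie in $A$, and move prescribed entries out of $A$ one at a time. If $A$ is not nearly full on any long progression, the comparison theorem shows that each move is possible. This produces a shattered box.
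\vspace{2mm}

Several ideas here come from earlier work. Step 1 uses the sifting, decoupling, and positivity arguments of Kelley and Meka \cite{KM}, in forms close to those of Bloom and Sisask \cite{BS} and of Kelley, Lovett, and Meka \cite{KLM}. The device of making two sets spread at two different scales follows Jaber, Liu, Lovett, Ostuni, and Sawhney \cite{JLLOS}. Step 2 uses the dual function argument of Peluse and Prendiville \cite{PP}, and partitions into progressions in the manner of Gowers \cite{Gowers} and of Leng, Sah, and Sawhney \cite{LSS2}. Step 4 is a form of the greedy embedding method of \cite{EH}. The example in Theorem \ref{thm:lower} is a simplified version of the colorings used by Green \cite{Green} and Hunter \cite{Hunter} for van der Waerden numbers. The new ingredients are the comparison theorem and the elimination of variables which proves it.

We close with some limitations. The progressions in Theorem \ref{thm:main} may overlap, and as in a cylinder regularity lemma, they do not come from a single factor. It would be interesting to replace them with nil-Bohr sets of polylogarithmic dimension. We have not tried to optimize $c(k)$, which for $k\geq 2$ is at most $1/2$ by Theorem \ref{thm:lower}. Finally, our proof of Theorem \ref{thm:patterns} needs the coefficients of the linear forms to be $0$ or $1$, and does not cover general systems of linear forms.

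\subsection{Notation}
We write $[N]=\{1,\ldots,N\}$. Throughout, $G$ denotes $\Z/N\Z$, which we identify with $[N]$ as a set. A \emph{progression} is always an arithmetic progression of integers, with no reduction modulo $N$. For a tuple $h$ and a set of indices $I$, we write $h_I=\sum_{i\in I}h_i$.

We put $e(t)=e^{2\pi it}$ and let $\|t\|$ be the distance from $t$ to $\Z$. The symbol $\E$ denotes an average. For functions on $G$, we set $\widehat f(\xi)=\E_xf(x)e(-\xi x/N)$, $f*g(x)=\E_yf(y)g(x-y)$, and $\|f\|_1=\E_x|f(x)|$. For nonempty $B\subseteq G$, we let $\mu_B=(N/|B|)1_B$. If $X$ is contained in a translate of $B$, its \emph{relative density} there is $|X|/|B|$. Subscripts in $O(\cdot)$ indicate the parameters on which the implied constant depends. The letter $L$ always denotes a large integer.

\subsection{Outline}
Section \ref{sec:prelim} contains definitions and the results we quote. Steps 1, 2, and 3 are carried out in Sections \ref{sec:bohr}, \ref{sec:spectrum}, and \ref{sec:comparison}. In Section \ref{sec:sumup} we deduce Theorems \ref{thm:main}, \ref{thm:hom}, and \ref{thm:patterns} and Corollary \ref{cor:hyper}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. Two routine lemmas are proved in the Appendix.

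\section{Preliminaries}\label{sec:prelim}

\subsection{$\VC_k$-dimension}

\begin{definition}\label{def:vck}
Let $A$ be a subset of an abelian group, and let $k,t\geq1$. We say $A$ \emph{shatters a $k$-box of side $t$} if there are elements $x^i_j$ for $i\in[k]$ and $j\in[t]$, and $z_S$ for $S\subseteq[t]^k$, such that
$$
x^1_{j_1}+\cdots+x^k_{j_k}+z_S\in A\quad\text{if and only if}\quad(j_1,\ldots,j_k)\in S.
$$
The \emph{$\VC_k$-dimension} $\VC_k(A)$ is the supremum of such $t$, and is $0$ if there is none.
\end{definition}

For $k=1$ this is VC-dimension, and for $k=2$ it is the notion studied in \cite{ST,TW1,TW2}. It is unchanged by taking complements, and $\VC_{k+1}(A)\leq\VC_k(A)$. The next lemma, proved in the Appendix, lets us work in a cyclic group.

\begin{lemma}\label{lem:transfer}
Let $A\subseteq\Z$. As a subset of $\Z/(2k+2)N\Z$, the set $A\cap[N]$ has $\VC_k$-dimension at most $\VC_k(A)+2$.
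\end{lemma}

\subsection{Bohr sets}
Given a nonempty $\Gamma\subseteq G$ and $\rho>0$, the associated \emph{Bohr set} is
$$
B=\{x\in G:|1-e(\xi x/N)|\leq\rho\text{ for all }\xi\in\Gamma\}.
$$
Its \emph{rank} is $\rk(B)=|\Gamma|$, and $B_\lambda$ denotes the Bohr set obtained by replacing $\rho$ with $\lambda\rho$. A Bohr set of rank $d$ is \emph{regular} if $\big||B_{1+\kappa}|-|B|\big|\leq100d|\kappa||B|$ whenever $|\kappa|\leq1/100d$. We regard $G$ as a regular Bohr set of rank $1$. The following facts are standard (see the appendix of \cite{BS}).

\begin{fact}\label{fact:bohr}
Let $B$ be a Bohr set of rank $d$.
\begin{enumerate}
\item $|B_\lambda|\geq(\lambda/4)^d|B|$ for all $\lambda\in(0,1)$.
\item $B_\lambda$ is regular for some $\lambda\in[1/2,1]$.
\item If $B$ is regular, $\lambda\leq1/100d$, and $t\in B_\lambda$, then $\|\mu_B(\cdot+t)-\mu_B\|_1\leq200d\lambda$.
\end{enumerate}
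\end{fact}

We use the almost periodicity theorem of Schoen and Sisask \cite[Theorem 5.4]{SS}. The statement below is the one recorded in \cite{BS}, with slightly weakened bounds.

\begin{theorem}[Almost periodicity]\label{thm:ap}
Let $\eta>0$ and $m\geq1$. Let $B_1,B_2\subseteq G$ be regular Bohr sets of rank $d$. Suppose $U_1\subseteq B_1$ and $U_2\subseteq x+B_2$ have relative densities at least $2^{-m}$, and $S\subseteq G$ satisfies $|S|\leq2|B_1|$. Then there is a regular Bohr set $B'\subseteq B_2$ with
$$
\rk(B')\leq d+O_\eta(m^4)\quad\text{and}\quad|B'|\geq\exp\big(-O_\eta((d+m^4)(m+\log d))\big)|B_2|,
$$
such that for independent uniform $u_1\in U_1$, $u_2\in U_2$, and $z\in B'$,
$$
|\Prob(u_1-u_2+z\in S)-\Prob(u_1-u_2\in S)|\leq\eta.
$$
\end{theorem}

\subsection{Nilsequences and the inverse theorem}
We follow the conventions of \cite{GT,LSS1} for filtered nilmanifolds and for the Gowers norms, which are normalized by averaging.

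\begin{definition}
An \emph{$(s,L)$-nilsequence} on $\Z^D$ is a function $x\mapsto F(g(x)\Gamma)$, where $H/\Gamma$ is a nilmanifold of degree at most $s$, dimension at most $L$, and complexity at most $2^L$, the map $g:\Z^D\to H$ is polynomial with respect to the filtration, and $F$ is $1$-bounded with Lipschitz constant at most $2^L$. A function on $G$ is \emph{$(s,L)$-structured} if it agrees with an $(s,L)$-nilsequence on a subinterval of $[N]$ and vanishes elsewhere.
\end{definition}

\begin{theorem}[Leng, Sah, and Sawhney \cite{LSS1}]\label{thm:inverse}
For all $s\geq1$ there is $C$ so that the following holds for all $L,N\geq C$. If $f:G\to\mathbb{C}$ is $1$-bounded and $\|f\|_{U^{s+1}(G)}\geq2^{-L}$, then there is an $(s,L^C)$-structured function $F$ with $|\E_xf(x)F(x)|\geq2^{-L^C}$.
\end{theorem}

In \cite{LSS1} this is stated for the norm $U^{s+1}[N]$. To obtain the version above, split $[N]$ into four nearly equal intervals. One of them, $J$, satisfies $\|f1_J\|_{U^{s+1}(G)}\geq2^{-L-2}$. Cubes in $G$ with all vertices in $J$ correspond to cubes in $\Z$, so \cite{LSS1} applies on $J$.

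A \emph{cell of side $M$} is a set $z+q[M]^D$ with $z\in\Z^D$ and $q$ a positive integer. Note that the same $q$ is used in every coordinate. The following lemma is a multidimensional version of the partition lemma of \cite{LSS2}, and is proved in the Appendix.

\begin{lemma}\label{lem:cells}
For all $s\geq1$ there is $C$ so that the following holds for all $L\geq C$, $D\leq L$, and $K\geq\exp(L^C)$. Let $\Phi$ be a product of at most $L$ many $(s,L)$-nilsequences on $\Z^D$. Then all but at most $2^{-L}K^D$ points of $[K]^D$ can be partitioned into cells of side at least $K^{1/L^C}$, on each of which $\Phi$ varies by at most $2^{-L}$.
\end{lemma}

\section{Comparing sumsets with Bohr sets}\label{sec:bohr}

In this section we prove the two variable case of the comparison, with a Bohr set in place of a progression.

\begin{proposition}\label{prop:ratio}
Let $L$ be sufficiently large, and suppose $f,g,a,b:G\to[0,1]$ satisfy
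$$
\E_{x,y\in G}\,f(x)g(y)\,(a/4-b)(x+y)\geq2^{-L}.
$$
Then there are $s_0\in G$ and a regular Bohr set $B$, with $\rk(B)\leq L^{200}$ and $|B|\geq2^{-L^{200}}N$, such that $(a-b)*\mu_B*\mu_B(s_0)\geq2^{-L-1}$.
\end{proposition}

For the rest of the section, fix $\e=1/100$ and $\tau=2^{-L^{14}}$. We write $o(1)$ for a quantity of size $O(2^{-L^{12}})$.

\begin{definition}
For regular Bohr sets $B$ and $B'$, we write $B'\preceq_rB$ if
$$
B'\subseteq B,\qquad\rk(B')\leq\rk(B)+r,\qquad|B'|\geq2^{-rL^{120}}|B|.
$$
For each regular $B$, fix a regular dilate $B^\flat=B_\lambda$ with $\lambda\in[\tau/2,\tau]$.
\end{definition}

The parameters $r$ add along chains. Every Bohr set below has rank at most $L^{100}$. For such $B$, Fact \ref{fact:bohr} and regularity give $B^\flat\preceq_1B$ and
\begin{equation}\label{eq:reg}
|B+B_{4\tau}|\leq(1+2^{-L^{13}})|B|,\qquad\|\mu_B(\cdot+t)-\mu_B\|_1\leq2^{-L^{13}}\ \text{ for }t\in B_{4\tau}.
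\end{equation}

\subsection{Convolutions of spread sets}
Our first lemma is a local form of the theorem of Kelley and Meka \cite{KM} that the convolution of two sets without density increments is nearly constant.

\begin{lemma}\label{lem:local}
Let $B$ be a regular Bohr set of rank at most $L^{99}$, let $X,Y\subseteq G$, and let $\alpha,\beta\geq2^{-L^3}$. Suppose $1_X*\mu_{B'}\leq\alpha$ and $1_Y*\mu_{B'}\leq\beta$ everywhere, for all $B'\preceq_{L^{54}}B$. Suppose $x_0,y_0\in G$ satisfy
$$
1_X*\mu_B(x_0)\geq(1-\e)\alpha\quad\text{and}\quad1_Y*\mu_B(y_0)\geq(1-\e)\beta,
$$
and let $Q(s)=\E_{z\in B}1_X(x_0+s-z)1_Y(y_0+z)$. Then for independent uniform $u,v\in B^\flat$,
$$
\Prob\big(|Q(u+v)-\alpha\beta|>\alpha\beta/2\big)\leq2^{-L^4}.
$$
\end{lemma}

\begin{proof}
Write $\langle f,g\rangle=\E_{z\in B}f(z)g(z)$. For $u\in G$, set $X_u(z)=\alpha^{-1}1_X(x_0+u-z)$ and $Y_u(z)=\beta^{-1}1_Y(y_0+u+z)$. Let $u,u',v$ be independent and uniform in $B^\flat$, and let $\ell=L^9$. We first show
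\begin{equation}\label{eq:moment}
\E\langle X_u,X_{u'}\rangle^\ell\leq(1+2\e)^\ell.
\end{equation}
Suppose not. Let $\eta=10^{-3}$. Call a pair $(u,u')\in G^2$ \emph{light} if $\langle X_u,X_{u'}\rangle<1+\e$, and let $\phi$ equal $1-\eta^{-1}$ on light pairs and $1$ on all others. Then
$$
\E\langle X_u,X_{u'}\rangle^\ell\phi(u,u')\geq(1+2\e)^\ell-\eta^{-1}(1+\e)^\ell\geq1.
$$
Expanding the power, we find $z_1,\ldots,z_\ell\in B$ for which the set $W=\bigcap_i(X-x_0+z_i)$ satisfies
$$
\E\,1_W(u)1_W(u')\phi(u,u')\geq\alpha^{2\ell}\geq2^{-2L^{12}}.
$$
By (\ref{eq:reg}), adding a uniform element of $B^{\flat\flat}$ to $u'$ changes the left side by at most $\eta^{-1}2^{-L^{13}}$. So for some $u_0\in B^\flat$, the average over $u\in B^\flat$ and $u'\in u_0+B^{\flat\flat}$ is at least $2^{-3L^{12}}$. Consequently $U_1=W\cap B^\flat$ and $U_2=W\cap(u_0+B^{\flat\flat})$ have relative densities at least $2^{-3L^{12}}$, and at most an $\eta$-fraction of $U_1\times U_2$ is light.

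Let $F(t)=\langle X_t,X_0\rangle$. By (\ref{eq:reg}), $\langle X_{u_1},X_{u_2}\rangle=F(u_1-u_2)+o(1)$ on $U_1\times U_2$. Hence the set
$$
S=\{t\in U_1-U_2:F(t)\geq1+\e/2\}
$$
satisfies $\Prob(u_1-u_2\in S)\geq1-\eta$, and also $|S|\leq|B^\flat+B^{\flat\flat}|\leq2|B^\flat|$. Theorem \ref{thm:ap} provides $B'\preceq_{L^{54}}B$ such that, for $z$ uniform in $B'$,
$$
\E F(u_1-u_2+z)\geq(1+\e/2)(1-2\eta)>1.
$$
On the other hand, for every $t$, the function $\E_{z\in B'}X_{t+z}$ is at most $1$ by hypothesis, so $\E_{z\in B'}F(t+z)\leq\langle1,X_0\rangle\leq1$. This contradiction proves (\ref{eq:moment}). The same bound holds for $Y$, by symmetry.

The means $\langle X_u,1\rangle$ and $\langle Y_v,1\rangle$ lie in $[1-\e-o(1),1]$. Let $f_u$ and $g_v$ be obtained from $X_u$ and $Y_v$ by subtracting these means, and put $Z=\langle f_u,f_{u'}\rangle$. Then $|Z|\leq2^{2L^3}$, and by (\ref{eq:moment}) and Markov's inequality,
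$$
\Prob(Z>7\e)\leq\Prob(\langle X_u,X_{u'}\rangle>1+4\e)\leq2^{-L^8}.
$$
Every moment $\E Z^n=\|\E_uf_u^{\otimes n}\|^2$ is nonnegative. Let $m=2L^4$. Since $m+1$ is odd, it follows that
$$
\E|Z|^{m+1}\leq2\,\E\max(Z,0)^{m+1}\leq2(7\e)^{m+1}+2^{1+2L^3(m+1)-L^8}\leq(8\e)^{m+1}.
$$
Thus $\|\E_uf_u^{\otimes m}\|^2=\E Z^m\leq(8\e)^m$, and likewise for $g_v$. By Cauchy--Schwarz,
$$
\E\langle f_u,g_v\rangle^m=\langle\E_uf_u^{\otimes m},\E_vg_v^{\otimes m}\rangle\leq(8\e)^m.
$$
So $|\langle f_u,g_v\rangle|\leq16\e$ with probability at least $1-2^{-m}$. Finally, translating $z$ by $v$ and using (\ref{eq:reg}) gives
$$
Q(u+v)/\alpha\beta=\langle X_u,Y_v\rangle+o(1)=\langle X_u,1\rangle\langle Y_v,1\rangle+\langle f_u,g_v\rangle+o(1),
$$
which lies in $[1/2,3/2]$ whenever $|\langle f_u,g_v\rangle|\leq16\e$.
\end{proof}

\subsection{Passing to spread sets}
The next lemma finds a subset with no density increment, while nearly preserving the average of a given function.

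\begin{lemma}\label{lem:select}
Let $B$ and $E\subseteq B^\flat$ be regular Bohr sets with $\rk(B)\leq L^{99}$, and let $R\geq1$. Suppose $X$ lies in a translate of $B$ with relative density at least $2^{-\lambda}$, where $\lambda\leq7L^2$. Suppose $\psi:G\to[-1,1]$ satisfies $\E_{x\in X}\psi(x)\geq\sigma>2^{-2L}$. Then there are $X'\subseteq X$, $E'\preceq_{L^4R}E$, and $\alpha>0$ such that
\begin{enumerate}
\item $\E_{x\in X'}\psi(x)\geq\sigma-2^{-2L}$,
\item $X'$ lies in a translate of $E'$ with relative density $\alpha/(1+\e^2)\geq2^{-\lambda-2L-1}$, and
\item $1_{X'}*\mu_{E''}\leq\alpha$ everywhere, for all $E''\preceq_RE'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0\subseteq X$ be any set with $|X_0|>2^{-2L}|X|$. Since $|B+E|\leq2|B|$, averaging gives a translate of $E$ in which $X_0$ has density at least $2^{-\lambda-2L-1}$. Starting from $E'=E$, as long as the density of $X_0$ increases by a factor of more than $1+\e^2$ on a translate of some $E''\preceq_RE'$, move to that translate and replace $E'$ with $E''$. This stops within $O(L^2)\leq L^4$ steps. The intersection of $X_0$ with the final translate satisfies (2) and (3).

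Remove such pieces from $X$ until at most $2^{-2L}|X|$ elements remain. The sum of $\psi$ over the removed pieces is at least $(\sigma-2^{-2L})|X|$, so one of them satisfies (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Let $\phi=a/4-b$. By a \emph{state of depth $t$} we mean a Bohr set $B\preceq_{tL^{65}}G$, together with sets $X,Y$ lying in translates of $B$ with relative densities at least $2^{-(6t+1)L}$, such that
$$
\E_{x\in X,y\in Y}\phi(x+y)\geq\sigma:=2^{t-L}.
$$
The hypothesis is linear in each value of $f$ and of $g$, so we may assume they are indicator functions. This gives a state of depth $0$. Since $\phi<1$, every state has depth less than $L$. Fix a state of maximal depth $t$.

Apply Lemma \ref{lem:select} to $Y$, with $E=B^\flat$, $R=L^{60}$, and $\psi(y)=\E_{x\in X}\phi(x+y)$, obtaining $Y'$, $E_Y$, and $\beta$. Then apply it to $X$, with $E=E_Y^\flat$, $R=L^{55}$, and $\psi(x)=\E_{y\in Y'}\phi(x+y)$, obtaining $X'$, $E_X$, and $\alpha$. The average of $\phi(x+y)$ over $X'\times Y'$ is at least $0.9\sigma$. Let $B_*=E_X^\flat$. Every $B'\preceq_{L^{54}}B_*$ satisfies both $B'\preceq_{L^{55}}E_X$ and $B'\preceq_{L^{60}}E_Y$. So $X'$ and $Y'$ satisfy the upper bounds required in Lemma \ref{lem:local}, with $B_*$ in place of $B$.

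Let $z$ be uniform in $B_*$, and let $s$ be the sum of two uniform elements of $B_*^\flat$, all chosen independently. Define $Q_{x_0,y_0}(s)=\E_z1_{X'}(x_0+s-z)1_{Y'}(y_0+z)$. A change of variables gives the identity
\begin{equation}\label{eq:centres}
\sum_{x\in X',\,y\in Y'}\phi(x+y)=\sum_{x_0,y_0\in G}\E_s\,Q_{x_0,y_0}(s)\phi(x_0+y_0+s).
\end{equation}
Call $x_0$ \emph{good} if $1_{X'}*\mu_{B_*}(x_0)\geq(1-\e)\alpha$, call $y_0$ \emph{good} if $1_{Y'}*\mu_{B_*}(y_0)\geq(1-\e)\beta$, and call $(x_0,y_0)$ \emph{bad} unless both are good. The bad pairs contribute to (\ref{eq:centres}) exactly
$$
\Sigma_{\rm bad}=\sum_{x\in X',\,y\in Y'}\omega(x,y)\phi(x+y),\quad\text{where}\quad\omega(x,y)=\Prob\big((x-s+z,\,y-z)\text{ is bad}\big).
$$

We claim that
\begin{equation}\label{eq:badmass}
\sum_{x\in X',\,y\in Y'}\omega(x,y)\leq|X'||Y'|/40.
\end{equation}
Only points $x_0$ in the set $K=X'+B_*+B_*+B_*$ matter, and $|K|\leq(1+o(1))|E_X|$ by (\ref{eq:reg}). The function $\alpha-1_{X'}*\mu_{B_*}$ is nonnegative, and its sum over $K$ is $\alpha|K|-|X'|\leq(\e^2+o(1))|X'|$. So at most $(\e+o(1))|X'|/\alpha$ points of $K$ fail to be good. For each such $x_0$ we have $\sum_{y_0}\E_sQ_{x_0,y_0}(s)\leq\alpha|Y'|$. These points therefore contribute at most $(\e+o(1))|X'||Y'|$ to the left side of (\ref{eq:badmass}). The same argument applies to $y_0$, with $E_Y$ in place of $E_X$. This proves (\ref{eq:badmass}).

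We next use the maximality of $t$ to show that $\Sigma_{\rm bad}\leq0.45\sigma|X'||Y'|$. Suppose not. Let $B'=B_*^{\flat\flat}$, so that $B'\preceq_{L^{65}}B$. By (\ref{eq:reg}), translating $x$ and $y$ by elements of $B'$ changes $\omega(x,y)$ by $o(1)$. For $x_1,y_1\in G$, let $X_{x_1}=X'\cap(x_1+B')$ and $Y_{y_1}=Y'\cap(y_1+B')$, and give the rectangle $X_{x_1}\times Y_{y_1}$ the weight
$$
\omega(x_1,y_1)\,\frac{|X_{x_1}||Y_{y_1}|}{|B'|^2|X'||Y'|}.
$$
By (\ref{eq:badmass}), the weights sum to at most $1/30$. The weighted sum of the averages of $\phi(x+y)$ over these rectangles is at least $0.45\sigma-o(1)$. Discard the rectangles for which $|X_{x_1}|/|B'|<2^{-3L}|X'|/|E_X|$. At most $2|E_X|$ of the sets $X_{x_1}$ are nonempty, so the discarded weight is at most $2^{1-3L}$. Do the same for $Y$. Some remaining rectangle then has average at least $30\cdot0.4\sigma\geq2\sigma$, and its sides have relative densities at least $2^{-(6t+7)L}$. This is a state of depth $t+1$, a contradiction.

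The pairs with $x_0$ and $y_0$ both good therefore contribute at least $0.45\sigma|X'||Y'|$ to (\ref{eq:centres}). There are at most $|X'||Y'|/(1-\e)^2\alpha\beta$ of them. So for one such pair, with $s_0=x_0+y_0$,
$$
\E_s\,(\alpha\beta)^{-1}Q_{x_0,y_0}(s)\phi(s_0+s)\geq0.4\sigma.
$$
The factor $(\alpha\beta)^{-1}Q_{x_0,y_0}(s)$ is always at most $2^{2L^3}$. By Lemma \ref{lem:local}, it lies in $[1/2,3/2]$ outside an event of probability $2^{-L^4}$, and in that case its product with $\phi$ is at most $3a/8-b/2\leq(a-b)/2$. Hence $\E_s(a-b)(s_0+s)\geq\sigma/2\geq2^{-L-1}$. Since $B_*^\flat\preceq_{L^{66}}G$, the Bohr set $B_*^\flat$ has the required rank and size.
\end{proof}

\section{Flattening the large spectrum}\label{sec:spectrum}

We will apply Proposition \ref{prop:ratio} to a family of functions, and it gives no control on how the Bohr sets vary within the family. The following lemma shows that only frequencies in the large spectrum of the function itself are relevant.

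\begin{lemma}\label{lem:spectrum}
Let $L$ be sufficiently large. Let $B$ be a regular Bohr set with $\rk(B)\leq L$ and $|B|\geq2^{-L}N$, and suppose $\psi:G\to[-1,1]$ satisfies $\psi*\mu_B*\mu_B(s_0)\geq2^{-L}$. Then there is a nonempty set $\Delta$ of at most $L^3$ frequencies, each with $|\widehat\psi(\xi)|\geq2^{-3L}$, such that the following holds. If $q,M$ are positive integers with $M\|q\xi/N\|\leq2^{-3L}$ for all $\xi\in\Delta$, then
$$
\E_{v\in[M]}\psi(u+qv)\geq2^{-3L}
$$
for at least $2^{-3L}N$ elements $u\in G$.
\end{lemma}

\begin{proof}
Let $\eta=2^{-L}$, $\theta=2^{-3L}$, and $F=\psi*\mu_B*\mu_B$. Let $\Lambda$ be the set of $\xi$ with $|\widehat\psi(\xi)|\geq\theta$ and $|\widehat{\mu_B}(\xi)|\geq\theta$. By Parseval's identity and Cauchy--Schwarz,
$$
\sum_\xi|\widehat F(\xi)|\leq2^L\quad\text{and}\quad\sum_{\xi\notin\Lambda}|\widehat F(\xi)|\leq\theta\sum_\xi|\widehat{\mu_B}(\xi)|^2+\theta\sum_\xi|\widehat\psi(\xi)\widehat{\mu_B}(\xi)|\leq\eta/8.
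$$
In particular $\Lambda\neq\emptyset$. Let $\Delta_0\subseteq\Lambda$ be a maximal set with no nontrivial vanishing $\{-1,0,1\}$-combination. Every element of $\Lambda$ is a $\{-1,0,1\}$-combination of $\Delta_0$.

Let $\lambda=\theta/400L$. By Fact \ref{fact:bohr}(3), $|1-e(\xi t/N)|\leq1/2$ for all $\xi\in\Lambda$ and $t\in B_\lambda$. The function $\prod_{\xi\in\Delta_0}(1+\cos(2\pi\xi t/N))$ is nonnegative, has mean $1$, and is at least $(3/2)^{|\Delta_0|}$ on $B_\lambda$. Since $|B_\lambda|\geq2^{-5L^2}N$, we get $|\Delta_0|\leq10L^2$. Let $\Delta$ consist of $\Delta_0$ and one element of $\Lambda$.

Given $q$ and $M$ as in the statement, every $v\in[M]$ satisfies
$$
|F(s_0+qv)-F(s_0)|\leq\eta/4+2\pi L^32^{-3L}2^L\leq\eta/2.
$$
So the function $u\mapsto\E_{v\in[M]}\psi(u+qv)$ has average at least $\eta/2$ with respect to a translate of the density $\mu_B*\mu_B$, which is bounded by $2^L$. It is therefore at least $\eta/4$ on a set of size at least $2^{-L}\eta N/4$.
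\end{proof}

We now show that, for the families we need, a single $q$ works for many members at once.

\begin{proposition}\label{prop:flatten}
For all $r\geq0$ there is $C$ so that the following holds for all $L\geq C$ and $N\geq\exp(L^C)$. For each $I\subseteq[r]$ let $f_I:G\to\mathbb{C}$ be $1$-bounded, and for $h\in G^r$ let
$$
\psi_h(u)=\prod_{I\subseteq[r]}f_I(u+h_I).
$$
Suppose $S\subseteq G^r$ has density at least $2^{-L}$. For each $h\in S$, let $\Delta_h$ be a nonempty set of at most $L$ frequencies $\xi$ with $|\widehat{\psi_h}(\xi)|\geq2^{-L}$.

Then there are $h^0\in G^r$ and positive integers $q,M$, with $M\geq N^{1/L^C}$ and $qM\leq\sqrt N$, such that for at least $2^{-L^C}M^r$ elements $y\in[M]^r$, the point $h=h^0+qy$ lies in $S$ and $M\|q\xi/N\|\leq2^{-L}$ for all $\xi\in\Delta_h$.
\end{proposition}

\begin{proof}
List $\Delta_h$ as $\xi_1(h),\ldots,\xi_L(h)$, allowing repetitions. Below, $L_1,L_2,L_3$ are integers of size $L^{O_r(1)}$.

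We first replace the functions $f_I$ by structured ones. Fix $l\in[L]$ and a set $S'\subseteq S$ of density at least $2^{-3L}$. For a suitable $1$-bounded function $c$ supported on $S'$, the multilinear form
$$
\Lambda((g_I)_I)=\E_{h,u}\,c(h)e(-\xi_l(h)u/N)\prod_{I\subseteq[r]}g_I(u+h_I)
$$
satisfies $\Lambda((f_I)_I)\geq2^{-4L}$. Fourier coefficients are bounded by the $U^2$ norm. So for $1$-bounded $g_I$, H\"older's inequality and the Gowers--Cauchy--Schwarz inequality give
\begin{equation}\label{eq:gcs}
|\Lambda((g_I)_I)|\leq\Big(\E_h\Big\|\prod_Ig_I(\cdot+h_I)\Big\|_{U^2}^4\Big)^{1/4}\leq\min_I\|g_I\|_{U^{r+2}}.
\end{equation}
Suppose $|\Lambda((g_I)_I)|\geq\eta$, and fix $I_0$. We can write $\Lambda((g_I)_I)=\E_xg_{I_0}(x)D(x)$, where $D$ is $1$-bounded and does not depend on $g_{I_0}$. Replacing $g_{I_0}$ with $\overline D$ gives the value $\E|D|^2\geq\eta^2$, so $\|D\|_{U^{r+2}}\geq\eta^2$ by (\ref{eq:gcs}). By Theorem \ref{thm:inverse}, we can replace $g_{I_0}$ with a structured function, at a polynomial cost in $\log(1/\eta)$. Doing this for each of the $2^r$ sets $I_0$ in turn, we obtain $(r+1,L_1)$-structured functions $F_{l,I}$ such that
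\begin{equation}\label{eq:corr}
\Big|\E_u\,e(-\xi_l(h)u/N)\prod_IF_{l,I}(u+h_I)\Big|\geq2^{-L_1}
\end{equation}
for at least $2^{-L_1}N^r$ elements $h\in S'$.

For each $l$, apply this repeatedly to the part of $S$ not yet accounted for. We obtain a list of at most $2^{L_1}$ tuples $(F_{l,I})_I$, such that all but $2^{-3L}N^r$ elements of $S$ satisfy (\ref{eq:corr}) for some tuple in the list. By the pigeonhole principle, we can choose one tuple for each $l$, and a set $S_1\subseteq S$ of density at least $2^{-L-1-LL_1}$, so that (\ref{eq:corr}) holds for all $l\in[L]$ and $h\in S_1$.

Now multiply these $L$ inequalities together, using a separate variable $u_l$ in each. For some $1$-bounded $c$ supported on $S_1$, this gives
\begin{equation}\label{eq:product}
\E_{h,u_1,\ldots,u_L}\,c(h)\,\Phi(h,u_1,\ldots,u_L)\prod_{l=1}^Le(-\xi_l(h)u_l/N)\geq2^{-L_2},
\end{equation}
where $\Phi=\prod_{l,I}F_{l,I}(u_l+h_I)$. Regard the variables as integers in $[N]$, and divide $[N]^{r+L}$ into cubes of side $K=\lfloor\sqrt N\rfloor$. Discard the remainder. Also discard each cube on which some $u_l+h_I$, taken modulo $N$, wraps around or crosses an endpoint of the interval supporting $F_{l,I}$. This removes a fraction $O_r(L/\sqrt N)$ of the points. On each remaining cube, $\Phi$ is either zero or a product of $2^rL$ many $(r+1,L_1)$-nilsequences on $\Z^{r+L}$.

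Apply Lemma \ref{lem:cells} to each cube, with a parameter $L_3\geq L_2+2^rL+r+10$. By (\ref{eq:product}), there is a cell $(h^1,u^1)+q[M']^{r+L}$, with $M'\geq N^{1/L^{O_r(1)}}$, on which $\Phi$ varies by at most $2^{-L_3}$ and the average in (\ref{eq:product}) has modulus at least $2^{-L_2-1}$. Replacing $\Phi$ with a constant, we obtain
$$
\E_{h\in h^1+q[M']^r}\,1_{S_1}(h)\prod_{l=1}^L\big|\E_{v\in[M']}e(\xi_l(h)qv/N)\big|\geq2^{-L_2-2}.
$$
So for at least a $2^{-L_2-3}$-fraction of these $h$, we have $h\in S_1$ and every factor in the product is at least $2^{-L_2-3}$. Summing the geometric series shows $\|q\xi_l(h)/N\|\leq2^{L_2+2}/M'$ for all $l$.

Let $M=\lfloor\sqrt{M'}\rfloor$. If $C$ is large, then $M2^{L_2+2}/M'\leq2^{-L}$, and $qM\leq\sqrt N$ because the cell lies in a cube of side $K$. All but an $rM/M'$-fraction of $[M']^r$ can be divided into cubes of side $M$, and one of these gives the required $h^0$.
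\end{proof}

\section{The comparison theorem}\label{sec:comparison}

We now prove our main technical result. The weight $w$ in its statement is an arbitrary function of all variables but one. This generality is what allows the induction to proceed, since the set of good tuples produced in each step has no structure we can describe.

\begin{theorem}\label{thm:comparison}
For all $j\geq0$ there is $C_j$ so that the following holds for all $L\geq C_j$ and $N\geq\exp(L^{C_j})$. Let $a,b:G\to[0,1]$, let $g_I:G\to[0,1]$ for $I\subsetneq[j]$, and let $w:G^j\to[0,1]$. Suppose
\begin{equation}\label{eq:hyp}
\E_{h\in G^j,\,t\in G}\,w(h)\,(4^{-j}a-b)(t+h_{[j]})\prod_{I\subsetneq[j]}g_I(t+h_I)\geq2^{-L}.
\end{equation}
Then there is a progression $P\subseteq[N]$ with $|P|\geq N^{1/L^{C_j}}$ and $\sum_{x\in P}a(x)>\sum_{x\in P}b(x)$.
\end{theorem}

\begin{proof}
We use induction on $j$.

\noindent\underline{Base Case:} If $j=0$, we take $P=[N]$.

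\noindent\underline{Induction Step:} Let $j\geq1$ and $r=j-1$. Below, $L_1,L_2,L_3$ are integers of size $L^{O_j(1)}$, and $C_j$ is chosen last. For $h\in G^r$, define
$$
f_h(t)=\prod_{I\subseteq[r]}g_I(t+h_I)\quad\text{and}\quad\Pi_h(u)=\prod_{I\subsetneq[r]}g_{I\cup\{j\}}(u+h_I),
$$
and let $a_h(u)=4^{-r}a(u+h_{[r]})\Pi_h(u)$ and $b_h(u)=b(u+h_{[r]})\Pi_h(u)$. Writing $x$ for the last coordinate of the $j$-tuple, (\ref{eq:hyp}) becomes
$$
\E_{h\in G^r}\,\E_{t,x\in G}\,f_h(t)\,w(h,x)\,(a_h/4-b_h)(t+x)\geq2^{-L}.
$$
The inner average is at least $2^{-L-1}$ for all $h$ in a set $S\subseteq G^r$ of density at least $2^{-L-1}$. Let
$$
\psi_h(u)=a_h(u)-b_h(u)=(4^{-r}a-b)(u+h_{[r]})\prod_{I\subsetneq[r]}g_{I\cup\{j\}}(u+h_I).
$$
For each $h\in S$, Proposition \ref{prop:ratio} followed by Lemma \ref{lem:spectrum} yields a nonempty set $\Delta_h$ of at most $L_1$ frequencies with $|\widehat{\psi_h}(\xi)|\geq2^{-L_1}$, having the following property. If $M\|q\xi/N\|\leq2^{-L_1}$ for all $\xi\in\Delta_h$, then
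\begin{equation}\label{eq:goodu}
\E_{v\in[M]}\psi_h(u+qv)\geq2^{-L_1}
\end{equation}
for at least $2^{-L_1}N$ elements $u$.

The functions $\psi_h$ have the form required by Proposition \ref{prop:flatten}. Applying it with parameter $L_1$, we obtain $h^0$, $q$, and $M\geq N^{1/L_2}$ with $qM\leq\sqrt N$, such that (\ref{eq:goodu}) holds with $h=h^0+qy$ for at least a $2^{-L_1-L_2}$-fraction of the pairs $(y,u)\in[M]^r\times G$.

Let $N'=(r+1)M$. Given $u$, let $z\in\{0,\ldots,N-1\}$ represent $u+h^0_{[r]}$. At most $(r+1)\sqrt N$ values of $u$ have $z+qN'>N$. By averaging over the others, we can fix $u$ so that $z+q[N']\subseteq[N]$, and so that the set $S'$ of $y\in[M]^r$ for which (\ref{eq:goodu}) holds has size at least $2^{-L_1-L_2-1}M^r$.

If $r=0$, then (\ref{eq:goodu}) shows that $P=z+q[M]$ is as required. So assume $r\geq1$. Let $G'=\Z/N'\Z$, identified with $[N']$, and for $v\in[N']$ define
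$$
a'(v)=a(z+qv),\qquad b'(v)=b(z+qv),\qquad g'_\emptyset(v)=g_{\{j\}}(u+qv)1_{[M]}(v),
$$
and $g'_I(v)=g_{I\cup\{j\}}(u+h^0_I+qv)$ for nonempty $I\subsetneq[r]$. If $v\in[M]$ and $y\in[M]^r$, then every sum $v+y_I$ lies in $[N']$, so no reduction modulo $N'$ occurs. Hence
\begin{align*}
&\E_{y\in(G')^r,\,v\in G'}\,1_{S'}(y)\,(4^{-r}a'-b')(v+y_{[r]})\prod_{I\subsetneq[r]}g'_I(v+y_I)\\
&\qquad=(N')^{-r-1}\sum_{y\in S'}\sum_{v\in[M]}\psi_{h^0+qy}(u+qv)\geq(r+1)^{-r-1}2^{-2L_1-L_2-1}\geq2^{-L_3}.
\end{align*}
This is (\ref{eq:hyp}) for $G'$, with $r$ in place of $j$. If $C_j$ is large enough, then $N'\geq N^{1/L_2}\geq\exp(L_3^{C_r})$. The induction hypothesis gives a progression $P'\subseteq[N']$ of length at least $(N')^{1/L_3^{C_r}}\geq N^{1/L^{C_j}}$ on which $a'-b'$ has positive sum. We take $P=z+qP'$.
\end{proof}

\section{Putting it all together}\label{sec:sumup}

We may assume the constants $C_j$ in Theorem \ref{thm:comparison} increase with $j$. It is convenient to restate the theorem as a rule for changing one constraint in a system of subset sums.

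\begin{lemma}\label{lem:swap}
Let $k\geq0$, $L\geq C_k$, $N\geq\exp(L^{C_k})$, and $\delta\in(0,1)$. Suppose $T,Z\subseteq G$ satisfy $|P\cap Z|\geq\delta|P\cap T|$ for every progression $P\subseteq[N]$ of length at least $N^{1/L^{C_k}}$. Let $J\subseteq[s]$ with $1\leq|J|\leq k+1$, and let $\Omega:G^s\to[0,1]$ be a product of functions $f_I(x_I)$, where $f_I:G\to[0,1]$ and no $I$ contains $J$. Then
$$
\E_{x\in G^s}1_Z(x_J)\Omega(x)\geq4^{-k}\delta\,\E_{x\in G^s}1_T(x_J)\Omega(x)-2^{-L}.
$$
\end{lemma}

\begin{proof}
It suffices to prove this for each fixed value of the variables outside $J$. Name the variables in $J$ as $h_1,\ldots,h_j,t$. The factors of $\Omega$ not involving $t$ form a function $w(h)$. Each of the other factors is a function of $t+h_I$ for some $I\subsetneq[j]$. If the inequality failed, then (\ref{eq:hyp}) would hold with $a=\delta1_T$ and $b=1_Z$, and Theorem \ref{thm:comparison} would contradict the assumption on $T$ and $Z$.
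\end{proof}

Theorems \ref{thm:main} and \ref{thm:hom} both follow from the next statement.

\begin{proposition}\label{prop:key}
For all $k\geq1$ there is $C\geq 1$ so that the following holds for all $d\geq0$, all sufficiently small $\delta>0$, and all $N\geq\exp(\log^C(1/\delta))$. Suppose $A\subseteq\Z$ has $\VC_k(A)\leq d$, and $T\subseteq A\cap[N]$ has size at least $\delta N$. Then there is a progression $P\subseteq[N]$ with $|P|\geq N^{1/\log^C(1/\delta)}$ and $|P\setminus A|<\delta|P\cap T|$.
\end{proposition}

\begin{proof}
We work in $\Z/N'\Z$, where $N'=(2k+2)N$. Let $Z$ be the complement of $A\cap[N]$ in this group, and let $L=\lceil\log^2(1/\delta)\rceil$. It suffices to find a progression $P\subseteq[N']$ of length at least $(N')^{1/L^{C_k}}$ with $|P\cap Z|<\delta|P\cap T|$. Indeed, at least half of such a progression lies in $[N]$, and then $P\cap[N]$ is as required. Suppose there is no such $P$, so that Lemma \ref{lem:swap} applies to $T$ and $Z$.

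Let $t=d+3$. Choose $x^i_j$ (for $i\in[k]$, $j\in[t]$) and $z_S$ (for $S\subseteq[t]^k$) independently and uniformly from $\Z/N'\Z$, and consider the $n=t^k2^{t^k}$ sums
$$
x^1_{j_1}+\cdots+x^k_{j_k}+z_S.
$$
These are indexed by the edges of a complete $(k+1)$-partite hypergraph. Applying Jensen's inequality once for each part shows that all $n$ sums lie in $T$ with probability at least $\tau^n$, where $\tau=\delta/(2k+2)$.

Go through the sums with $(j_1,\ldots,j_k)\notin S$ one at a time, and change the requirement that the sum lie in $T$ to the requirement that it lie in $Z$. Each sum involves $k+1$ variables, and no other sum involves all of them. So by Lemma \ref{lem:swap}, if the requirements hold with probability $\pi$ before a change, then they hold with probability at least $4^{-k}\delta\pi-2^{-L}$ after it. For $\delta$ sufficiently small, $2^{-L}\leq(4^{-k}\delta\tau/2)^n$. By induction, each change then multiplies the probability by at least $4^{-k}\delta/2$, and the final probability is positive. Thus $A\cap[N]$ shatters a $k$-box of side $d+3$ in $\Z/N'\Z$, contradicting Lemma \ref{lem:transfer}.
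\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $\mathcal{P}=\emptyset$, and let $T$ be the set of elements of $A\cap[N]$ not yet covered. While $|T|\geq\delta N/2$, add to $\mathcal{P}$ the progression given by Proposition \ref{prop:key} with parameter $\delta/2$. Each progression covers $|P\cap T|\geq1$ new elements of $A$ and contains fewer than $\delta|P\cap T|/2$ elements outside $A$. So the process stops, and at the end both $|(A\cap[N])\setminus Y|$ and $|Y\setminus A|$ are at most $\delta N/2$. The bound on the lengths holds after increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $C$ be as in Proposition \ref{prop:key}, and set $c=1/3C$, $M=\lceil\exp((\log N)^c)\rceil$, and $\delta=1/2M$. For large $N$ we have $\log^C(1/\delta)\leq\sqrt{\log N}$. Let $T$ be the set of elements of $A\cap[N]$ which lie in no progression of length at least $M$ contained in $A\cap[N]$.

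Suppose $|T|\geq\delta N$. Then Proposition \ref{prop:key} gives a progression $P$ of length at least $\exp(\sqrt{\log N})\geq M$ with $|P\setminus A|<\delta|P\cap T|$. Cut $P$ into blocks of consecutive terms with lengths in $[M,2M)$. Some block $P'$ satisfies $|P'\setminus A|<\delta|P'\cap T|<1$. So $P'$ is contained in $A$ and meets $T$, a contradiction. Hence $|T|<N/2M$. Applying the same argument to $\Z\setminus A$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patterns}]
Let $c=1/5C_r$, $M=\lceil\exp((\log N)^c)\rceil$, and $L=\lceil\log^2M\rceil$. For large $N$ we have $L^{C_r}\leq\sqrt{\log N}$, so $N^{1/L^{C_r}}\geq M$. Each $A_I$ has density at least $1/2M$ on every progression in $[N]$ of length at least $M$. Thus Lemma \ref{lem:swap} applies with $k=r$, $T=G$, $Z=A_I$, and $\delta=1/2M$.

Choose $x\in G^s$ uniformly. The conditions $x_i\in A_{\{i\}}\cap[1,N/s]$, for $i\in[s]$, hold with probability at least $(4sM)^{-s}$. They ensure that no subset sum exceeds $N$. Now impose the conditions $x_I\in A_I$ for $2\leq|I|\leq r$ one at a time, in order of nondecreasing $|I|$. No earlier set contains the current one. Since $2^{-L}$ is smaller than any fixed power of $1/M$ for large $N$, Lemma \ref{lem:swap} shows that each condition multiplies the probability by at least $4^{-r-1}/M$. So all conditions hold with probability at least $M^{-O_s(1)}$. This exceeds $s^2/N$, so we may take the $x_i$ to be distinct.
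\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyper}]
We may assume $H$ has vertex set $[s]$ with $s\geq r$. Let $N'=\lfloor N/r\rfloor$ and $A'=\{n\in[N']:rn\in A\}$. For $|I|=r$, let $A_I$ be $A'$ if $I$ is an edge of $H$, and $[N']\setminus A'$ otherwise. For $|I|<r$, let $A_I=[N']$. If $x_1,\ldots,x_s$ were as in Theorem \ref{thm:patterns}, then $rx_1,\ldots,rx_s$ would induce a copy of $H$. So some progression $\{u+qv:0\leq v<M\}\subseteq[N']$ with $M\geq\exp((\log N')^{c})$ is homogeneous for $A'$. The set $\{u+rqv:0\leq v<M/r\}$ lies in $[N]$, and each sum of $r$ of its elements is $r$ times an element of this progression. It is therefore a clique or an independent set, and it has the required size after decreasing $c$.
\end{proof}

\section{A set with no long homogeneous progression}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. The set is the preimage of a union of Euclidean balls in a torus of large dimension. There are enough balls to meet every long progression, and few enough that their centers satisfy no additive relations. Fix a large $N$, and let
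$$
D=\Big\lfloor\sqrt{\log N/\log\log N}\Big\rfloor,\qquad r=\lfloor D/100\rfloor,\qquad K=D^2,\qquad\rho=\sqrt D/K.
$$
Let $M=\lceil\max\{N^{8/r},16(3K)^{4D}\}\rceil$, so that $\log M=O(\sqrt{\log N\log\log N})$. We write $|\cdot|$ for the Euclidean norm on $\R^D$, and also for the Euclidean distance to $0$ in $\T^D=\R^D/\Z^D$.

\begin{lemma}\label{lem:random}
There are $\theta,c_1,\ldots,c_m\in\T^D$ such that the following hold, where
$$
A=\{n\in\Z:|n\theta-c_a|\leq\rho\text{ for some }a\in[m]\}.
$$
\begin{enumerate}
\item $|c_{a_1}+c_{a_2}-c_{a_3}-c_{a_4}|>100\rho$ unless $\{a_1,a_2\}=\{a_3,a_4\}$ as multisets.
\item For every $q\in[N]$, some coordinate $t$ of $q\theta$ has $\|t\|>M^{-1/2}$.
\item $A$ meets every progression of length $M$ in $[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta$ uniformly. Call $\xi\in\{-K,\ldots,K\}^D$ \emph{resonant for $q$} if $\|q\xi\cdot\theta\|\leq M^{-1/2}$. For linearly independent $\xi_1,\ldots,\xi_r$, the point $(q\xi_i\cdot\theta)_{i}$ is uniform in $\T^r$. So the probability that a given $q$ has $r$ independent resonant vectors is at most $(3K)^{Dr}(2M^{-1/2})^r\leq M^{-r/4}\leq N^{-2}$. Fix $\theta$ for which this happens for no $q\in[N]$. Then (2) holds, and each $q\in[N]$ has at most $(3K)^r$ resonant vectors.

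Let $P=n_0+q[M]\subseteq[N]$. Let $\pi$ be the probability that, for uniform $n,n'\in P$, all coordinates of $(n-n')\theta$ are within $2/K$ of $0$. The Fej\'er kernel of order $\lfloor K/4\rfloor$ is nonnegative and is at least $K/12$ on $[-2/K,2/K]$. Taking a product of $D$ such kernels gives
$$
\pi\leq(12/K)^D\sum_{\xi\in\{-K,\ldots,K\}^D}\big|\E_{v\in[M]}e(vq\xi\cdot\theta)\big|^2\leq(12/K)^D\big((3K)^r+(3K)^D/M\big).
$$
Let $U$ be the union of the cubes $n\theta+[-1/K,1/K]^D$ over $n\in P$. By Cauchy--Schwarz, $U$ has measure at least $(2/K)^D/\pi$, which is at least $K^{-3r}$ for large $D$.

Choose $m=K^{4r}$ centers independently and uniformly. If some center lies in $U$, then $A$ meets $P$. So (3) fails with probability at most $N^2\exp(-K^r)$. Each nontrivial combination in (1) is uniform in $\T^D$, so (1) fails with probability at most $m^4(200\rho)^D\leq K^{0.16D}\,200^DK^{-0.75D}$. Both bounds tend to $0$.
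\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $A$ be as in Lemma \ref{lem:random}. By (1), distinct centers are more than $100\rho$ apart. So each $n\in A$ has a unique center $c(n)$ and a unique $u(n)\in\R^D$ with $n\theta=c(n)+u(n)$ and $|u(n)|\leq\rho$. If $n_1+n_2=n_3+n_4$ with all $n_i\in A$, then (1) also gives
\begin{equation}\label{eq:freiman}
\{c(n_1),c(n_2)\}=\{c(n_3),c(n_4)\}\quad\text{and}\quad u(n_1)+u(n_2)=u(n_3)+u(n_4).
\end{equation}

By (3), no progression of length $M$ in $[N]$ is disjoint from $A$. Suppose one is contained in $A$, with common difference $q$. By (\ref{eq:freiman}), $c$ is constant on it and $u$ maps it to a progression in a ball of radius $\rho$. Then $|q\theta|\leq2\rho/(M-1)$, contradicting (2).

It remains to bound $\VC_2(A)$. Suppose $x_1,\ldots,x_t$ and $y_1,\ldots,y_t$ witness that $A$ shatters a $2$-box of side $t\geq2$. Choose $z_0$ so that every $x_i+y_j+z_0$ lies in $A$, and let $c_{ij}$ be its center. By (\ref{eq:freiman}), if $c_{ij}\neq c_{ij'}$, then columns $j$ and $j'$ of the matrix $(c_{ij})$ are constant. So either all rows or all columns are constant, and by symmetry we may assume $c_{ij}$ does not depend on $j$. Then $(y_j-y_1)\theta$ has a representative $\eta_j\in\R^D$ with $|\eta_j|\leq2\rho$.

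Consider those $z$ for which $x_i+y_1+z\in A$ for all $i$, and put $u_i(z)=u(x_i+y_1+z)$. By (\ref{eq:freiman}), the difference $w_i=u_i(z)-u_1(z)$ does not depend on $z$. Since the centers are well separated, $x_i+y_j+z\in A$ if and only if $|u_i(z)+\eta_j|\leq\rho$, that is,
$$
|u_i(z)|^2+2\langle u_1(z),\eta_j\rangle\leq\rho^2-2\langle w_i,\eta_j\rangle-|\eta_j|^2.
$$
The right side does not depend on $z$. Hence the set of pairs $(i,j)$ cut out by $z$ is determined by the position of the point
$$
\big((|u_i(z)|^2)_{i\in[t]},\,(\langle u_1(z),\eta_j\rangle)_{j\in[t]}\big)\in\R^{2t}
$$
relative to $t^2$ fixed hyperplanes. Such an arrangement has $(O(t))^{2t}$ faces, while all $2^{t(t-1)}$ sets containing $[t]\times\{1\}$ must occur. So $t$ is bounded by an absolute constant. Since $\VC_k(A)\leq\VC_2(A)$ for $k\geq2$, this finishes the proof.
\end{proof}

\section{Appendix}

It remains to prove Lemmas \ref{lem:transfer} and \ref{lem:cells}.

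\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Suppose $x^i_j$ and $z_S$ witness that $A\cap[N]$ shatters a $k$-box of side $t\geq3$ modulo $(2k+2)N$. After translating, we may assume $x^i_1=0$ for all $i$. Taking $S=[t]^k$ shows that every $x^i_j$ has an integer representative in $(-N,N)$. Use these representatives, and reorder them so that they increase with $j$.

Let $S$ contain both $(1,\ldots,1)$ and $(t,\ldots,t)$. Represent $z_S$ by an integer so that the smallest of the sums $x^1_{j_1}+\cdots+x^k_{j_k}+z_S$ lies in $[N]$. The largest sum then lies in $[(2k+1)N]$ and is congruent to an element of $[N]$, so it too lies in $[N]$. Thus all the sums lie in $[N]$, and each belongs to $A$ exactly when its index belongs to $S$. Restricting to $2\leq j_i\leq t-1$ shows $\VC_k(A)\geq t-2$.
\end{proof}

For Lemma \ref{lem:cells} we need Schmidt's recurrence theorem, in the explicit form given in \cite[Section 2]{LSS2}.

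\begin{theorem}\label{thm:schmidt}
For all $i\geq1$ there is $c>0$ so that for all $R,Q\geq1$ and $\alpha_1,\ldots,\alpha_R\in\R$, some positive integer $q\leq Q$ satisfies $\max_a\|q^i\alpha_a\|=O_i(RQ^{-c/R^2})$.
\end{theorem}

\begin{lemma}\label{lem:polycells}
For all $s\geq1$ there is $C$ so that the following holds for all $L\geq C$, $D\leq L$, and $K\geq\exp(L^C)$. Let $p_1,\ldots,p_L$ be real polynomials of degree at most $s$ in $D$ variables. Then all but at most $2^{-L}K^D$ points of $[K]^D$ can be partitioned into cells $z+q[M]^D$ with $M\geq K^{1/L^C}$, such that for each cell and each $a$,
$$
|p_a(z+qv)-n_a(v)-c_a|\leq2^{-L}\quad\text{for all }v\in[M]^D,
$$
for some $c_a\in[0,1)$ and some polynomial $n_a$ with integer coefficients and $\deg n_a\leq\deg p_a$.
\end{lemma}

\begin{proof}
There are at most $R=L^{s+1}$ coefficients $\alpha$ of monomials of degree $s$ in the $p_a$. By Theorem \ref{thm:schmidt}, there are $c=c(s)\in(0,1)$ and $q\leq\sqrt K$ with $\|q^s\alpha\|=O_s(RK^{-c/R^2})$ for all of them. Let $M=\lfloor K^{c/4sR^2}\rfloor$. All but a $DqM/K$-fraction of $[K]^D$ can be partitioned into cells $z+q[M]^D$. On each cell, the part of $p_a(z+qv)$ of degree $s$ in $v$ differs from a polynomial with integer coefficients by $O_s(R^2M^sK^{-c/R^2})$. For large $C$, both the discarded fraction and this error are at most $2^{-L}/s$.

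What remains of $p_a(z+qv)$ has degree at most $s-1$, and we repeat the argument inside each cell. Substitutions $v\mapsto z'+q'v$ preserve integer coefficients and do not raise degrees. After $s$ rounds only constants remain, and their integer parts can be absorbed into the $n_a$.
\end{proof}

We also use three standard facts about a nilmanifold $H/\Gamma$ of degree at most $s$, dimension $m\leq L$, and complexity at most $2^L$, with filtration $H=H_1\supseteq H_2\supseteq\cdots$. The first two are in \cite[Sections 2 and 6]{GT}. The third is \cite[Lemma A.4]{GT}, with the dependence on the dimension from \cite[Appendix B]{Leng}.
\begin{enumerate}
\item Each element of $H$ is uniquely of the form $\exp(t_1X_1)\cdots\exp(t_mX_m)$, where $X_1,\ldots,X_m$ is the Mal'cev basis, and $\Gamma$ consists of the elements with integer coordinates $t_a$. The coordinates have nondecreasing weights in $[s]$, and $H_i$ consists of the elements whose coordinates of weight less than $i$ vanish. Right multiplication by an element of $H_i$ fixes the coordinates of weight less than $i$, and is additive on those of weight $i$.
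\item The polynomial maps $\Z^D\to H$ form a group. A map is polynomial exactly when each coordinate is a real polynomial of degree at most its weight.
\item On elements with coordinates in $[-2,2]$, the metric is at most $2^{L^{O_s(1)}}$ times the largest difference of coordinates.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
Let $L'$ be a sufficiently large power of $L$. We construct successively finer partitions into cells, for $i=0,\ldots,s$, with the following property. For each cell $z+q[M]^D$ at stage $i$ and each factor $F(g(x)\Gamma)$ of $\Phi$, there is a $\Gamma$-valued polynomial map $\gamma$ such that, on $[M]^D$, every coordinate of $g(z+qv)\gamma(v)$ of weight at most $i$ is within $2^{-L'}$ of a constant in $[0,1)$. At stage $0$ we take the single cell $[K]^D$.

Consider a cell at stage $i-1$. By (2), the coordinates of weight $i$ of the maps $g(z+qv)\gamma(v)$ are at most $L^2$ real polynomials of degree at most $i$. Apply Lemma \ref{lem:polycells} to them with parameter $L'$. On each resulting cell, after reparametrizing, multiply $\gamma(v)$ on the right by $\prod_a\exp(-n_a(v)X_a)$, where $a$ runs over the coordinates of weight $i$. This is a polynomial map with values in $\Gamma\cap H_i$. By (1), the property now holds at stage $i$.

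After stage $s$, we have discarded at most $s2^{-L'}K^D$ points, and every cell has side at least $K^{1/L^{O_s(1)}}$. Since $g\gamma\Gamma=g\Gamma$, (3) shows that each factor of $\Phi$ varies by at most $2^{-2L}$ on each cell. So $\Phi$ varies by at most $2^{-L}$.
\end{proof}

\end{document}
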